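\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Question}
\theoremstyle{definition}\newtheorem{remark}{Remark}[section]

\newcommand\tr{\operatorname{tr}}
\newcommand\dist{\operatorname{dist}}
\newcommand\dv{\operatorname{div}}
\newcommand\D{\operatorname{D}}
\newcommand\R{\mathbb{R}}
\newcommand\RP{\mathbb{RP}}
\newcommand\Sp{\mathbb{S}}

\title[Initial Data without Horizons]{Vacuum Initial Data with Arbitrary Fundamental Group and No Apparent Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the initial data version of topological censorship, proved by Eichmair, Galloway, and Pollack in dimension three, fails in every dimension $n\geq4$, even in vacuum. In these dimensions, every finitely presented group is the fundamental group of an asymptotically flat vacuum initial data set without apparent horizon.
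\end{abstract}

\maketitle

We give a negative answer to the following question, which the results of \cite{EGP} leave open:

\begin{question}\label{q}
Let $(M^n,g,K)$ be an asymptotically flat initial data set with $n\geq4$, and suppose that $M$ is not simply connected. Must some finite cover of $M$ contain a closed marginally outer trapped surface?
\end{question}

\section{Introduction, Results, Notation}

An initial data set $(M^n,g,K)$ consists of a complete connected Riemannian manifold of dimension $n\geq3$ and a symmetric $(0,2)$-tensor $K$, both smooth. It is \emph{vacuum} if
\[
R_g-|K|^2+(\tr K)^2=0\qquad\text{and}\qquad\dv K=d\tr K.
\]
The mean curvature $H$ of a hypersurface $\Sigma$ with unit normal $\nu$ is the tangential divergence of $\nu$, and $H+\tr_\Sigma K$ is its \emph{expansion}. All that we use about a general asymptotically flat data set is that it has finitely many ends, that each end is diffeomorphic to the exterior of a Euclidean ball, and that $H>|\tr_\Sigma K|$ on large coordinate spheres.

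\begin{definition}[\cite{EGP}]\label{def:mots}
A \emph{marginally outer trapped surface} (MOTS) is a closed embedded two-sided hypersurface whose expansion vanishes for some choice of unit normal. An \emph{immersed MOTS} in $M$ is the image of a MOTS in a finite cover of $M$.
\end{definition}

Topological censorship is the principle that non-trivial topology is hidden behind horizons. Its spacetime forms concern the fundamental group. Under the null energy condition, an asymptotically flat Cauchy surface that is not simply connected forces null incompleteness \cite{Gannon,Lee}, also in higher dimensions \cite{CeS}, and a globally hyperbolic domain of outer communications is simply connected \cite{FSW,Galloway}. M. Eichmair, G. Galloway, and D. Pollack found a version that involves only the initial data: an asymptotically flat $3$-dimensional data set without immersed MOTS is diffeomorphic to $\R^3$ \cite[Theorem 4.1]{EGP}. This extends a result of Meeks, Simon, and Yau \cite{MSY} for $K=0$. Their proof uses the residual finiteness of $3$-manifold groups to pass to a finite cover with several ends, where a MOTS exists by \cite{AM,Plateau}. For $4\leq n\leq7$ they obtain an immersed MOTS when $M$ contains a closed non-separating hypersurface \cite[\S6]{EGP}. L. Andersson, M. Dahl, Galloway, and Pollack \cite{ADGP} later showed, for $n\leq 7$ and under the dominant energy condition, that the compactified exterior of a strictly stable outermost horizon carries positive scalar curvature. Their theorem restricts the topology, but it does not decide Question \ref{q}. The constructions of vacuum data with prescribed topology in \cite{IMP} do not exclude horizons.

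Our main result is that the absence of an apparent horizon places no restriction on the fundamental group:

\begin{theorem}\label{thm:groups}
Let $n\geq4$ and let $G$ be a finitely presented group. There is an asymptotically flat vacuum initial data set $(M^n,g,K)$ with one end and $\pi_1(M)\cong G$ in which no non-empty compact domain $U$ with $\mathcal C^2$-boundary satisfies
\begin{equation}\label{eq:domain}
H+\tr_{\partial U}K\leq0\ \text{ on }\partial U\qquad\text{or}\qquad H-\tr_{\partial U}K\leq0\ \text{ on }\partial U
\end{equation}
with respect to the outward normal. If $G$ does not surject onto $\mathbb Z$, then $M$ contains no MOTS at all.
\end{theorem}

This answers Question \ref{q}. It also identifies exactly which groups give counterexamples in the dimensions considered in \cite{EGP}:

\begin{theorem}\label{thm:immersed}
Let $G$ be a finitely presented group. If $G$ has no non-trivial finite quotient, then for every $n\geq4$ it is the fundamental group of an $n$-dimensional asymptotically flat vacuum initial data set without immersed MOTS. If $G$ has a non-trivial finite quotient and $3\leq n\leq7$, then every $n$-dimensional asymptotically flat initial data set with fundamental group $G$ contains an immersed MOTS.
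\end{theorem}

The second assertion is the covering argument of \cite{EGP}; the first is new. It applies, for instance, to Higman's infinite finitely presented group without non-trivial finite quotients \cite{Higman}. Both theorems follow from a surgery result that also holds in dimension three:

\begin{theorem}\label{thm:surgery}
Let $n\geq3$. Suppose that the closed manifold $X^n$ is obtained from $\Sp^n$ by a finite sequence of surgeries of codimension at least three and connected sums with $\RP^n$. Then $X\setminus\{\mathrm{point}\}$ carries asymptotically flat vacuum data in which no non-empty compact domain satisfies \eqref{eq:domain}. If $H^1(X;\mathbb Z)=0$, then these data contain no MOTS.
\end{theorem}

In particular, the punctured $\RP^3$ carries vacuum data without MOTS, so the word ``immersed'' cannot be removed from the theorem of \cite{EGP}. We point out two limitations. Like Definition \ref{def:mots}, Theorem \ref{thm:immersed} concerns finite covers, and we make no claim about infinite covers. Also, when $G$ surjects onto $\mathbb Z$, Theorem \ref{thm:groups} does not exclude non-separating MOTS.

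The proof has two geometric ingredients. The first is a wormhole without horizon, constructed in Section \ref{sec:wormhole}. If the two ends of the Schwarzschild slice are attached to the same space, then its throat is a trapped region of thickness zero. A small second fundamental form moves the two faces of this region, and we arrange that they cross somewhere, for each of the two time orientations. This crossing is visible in the $2+1$-dimensional toy model of the $\RP^3$ geon in \cite[\S3]{EGP}. We show that it leaves no trapped region behind.

The second ingredient, in Sections \ref{sec:cap} and \ref{sec:surgery}, is a way to do surgery without creating a horizon. Surgery in codimension at least three goes back to \cite{GL,SY} for positive scalar curvature, and the constraint equations have been glued at points in \cite{IMP0} and along submanifolds in \cite{Mazzieri}. We close off the surgery tube by a scalar flat cap that is foliated by strictly mean convex hypersurfaces. The cap is modeled on the product of a hyperbolic space and a sphere, which appears in the surgery theory of \cite{ADH}. For surgery on a circle it resembles the time-symmetric bubbles of \cite{BH}.

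To pass to limits we replace trapped domains by closed sets that satisfy the corresponding maximum principle, following an idea of B. White \cite{White}. The few facts that we need about these sets are proved in Appendix \ref{sec:app}. No regularity theory is involved, which is why our constructions have no upper bound on the dimension.

\begin{definition}\label{def:trapped}
A relatively closed subset $Z$ of an open set $\Omega\subset M$ is \emph{trapped} for $(g,K)$ in $\Omega$ if the following holds. Whenever $\psi$ is $\mathcal C^2$ near $x\in Z$ and $\psi|_Z$ has a local maximum at $x$, there is a unit vector $\nu\in T_xM$ such that, at $x$,
\begin{equation}\label{eq:trapped}
\nabla\psi=|\nabla\psi|\,\nu\qquad\text{and}\qquad\tr_{\nu^\perp}\D^2\psi+|\nabla\psi|\tr_{\nu^\perp}K\leq0.
\end{equation}
The data are \emph{horizon-free} if no non-empty compact set is trapped in $M$ for $(g,K)$ or for $(g,-K)$.
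\end{definition}

This condition is invariant under the scaling $(g,K)\mapsto(\lambda^2g,\lambda K)$. Where $\nabla\psi\neq0$, the left side of the inequality in \eqref{eq:trapped} is $|\nabla\psi|$ times the expansion of the level set of $\psi$. Hence $\psi|_Z$ cannot have a local maximum at a point where this expansion is positive. We call this the \emph{barrier principle}.

\begin{definition}
An end is \emph{harmonically flat} if it is isometric to $(\{|x|>R\},u^{4/(n-2)}g_E)$, where $g_E$ is the Euclidean metric and $u$ is a positive harmonic function with $u\to1$ at infinity. An initial data set is \emph{admissible} if the complement of a compact set consists of finitely many harmonically flat ends, if
\[
\tr K=0,\qquad\dv K=0,\qquad R_g=|K|^2,
\]
and if $K$ is supported in a finite union of disjoint smoothly embedded closed balls.
\end{definition}

Admissible data are vacuum and asymptotically flat. A trace-free and divergence-free symmetric tensor is called a TT-tensor. Throughout, $\chi:\R\to[0,1]$ is a fixed smooth non-increasing function with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

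\section{Solving $R=|K|^2$ by a small conformal change}

We use the conformal method in the following form.

\begin{lemma}\label{lem:conformal}
Let $(M^n,g)$ be complete, with finitely many ends, all harmonically flat. Let $\sigma$ be a compactly supported TT-tensor and put $e=R_g-|\sigma|^2$. Suppose that $w$ is locally Lipschitz, that $0\leq w\leq\frac12$, that $w\to0$ at infinity, and that $-\Delta w\geq|e|$ weakly. Then there is a smooth function $\varphi$ with $|\varphi-1|\leq w$ and
\begin{equation}\label{eq:lich}
\tfrac{4(n-1)}{n-2}\Delta\varphi=e\varphi+|\sigma|^2\big(\varphi-\varphi^{-\frac{3n-2}{n-2}}\big).
\end{equation}
The pair $(\varphi^{4/(n-2)}g,\varphi^{-2}\sigma)$ is a vacuum data set with trace-free second fundamental form and harmonically flat ends.
\end{lemma}

\begin{proof}
The last term in \eqref{eq:lich} has the sign of $\varphi-1$, and $\frac{4(n-1)}{n-2}>\frac32$. Thus $1+w$ is a weak super solution and $1-w$ is a weak sub solution. Solve \eqref{eq:lich} between them on an exhaustion of $M$, with boundary value $1$, and pass to a limit by interior estimates. Equation \eqref{eq:lich} is the Lichnerowicz equation, so the new data are vacuum. Far out, $\varphi$ is $g$-harmonic and $g=u^{4/(n-2)}g_E$. Hence $\varphi u$ is harmonic for $g_E$, and it tends to $1$.
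\end{proof}

We will use repeatedly that, under this change, the mean curvature of a hypersurface becomes
\begin{equation}\label{eq:confH}
\varphi^{-\frac2{n-2}}\Big(H+\tfrac{2(n-1)}{n-2}\,\partial_\nu\log\varphi\Big).
\end{equation}

\section{Existence of a wormhole without horizon}\label{sec:wormhole}

Let $N=\R^n\setminus\{0\}$ with the Schwarzschild metric $g_0=U^{4/(n-2)}g_E$, where $U=1+|x|^{2-n}$. Let $s$ be the signed distance from the throat $P=\{|x|=1\}$. Then $N=\R\times\Sp^{n-1}$ and
\[
g_0=ds^2+\omega(s)^2g_{\Sp^{n-1}},
\]
where $\omega$ is even and $\omega''>0$. The level sets of $s$ have mean curvature $(n-1)\omega'/\omega=qs+O(s^3)$ with $q>0$. The quotient $Q$ of $N$ by the free isometric involution $\iota(s,y)=(-s,-y)$ is a punctured $\RP^n$.

\begin{proposition}\label{prop:wormhole}
Both $N$ and $Q$ carry horizon-free admissible data.
\end{proposition}

\begin{proof}
We first choose a TT-tensor. Compactly supported TT-tensors are known to exist, cf. \cite{Delay}, and on $\R^n$ one can write them down. Let $T_{ij}=\delta_{ij}\Delta-\partial_i\partial_j$. For $0\neq\xi\in\mathcal C_c^\infty(\R^n)$ put
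\[
(\sigma_0)_{ij}=T_{in}T_{jn}\xi-\tfrac1{n-1}T_{ij}T_{nn}\xi.
\]
Summing over $i$, we have $\partial_iT_{ij}=0$, $T_{ii}=(n-1)\Delta$, and $T_{in}T_{in}=\Delta T_{nn}$. Hence $\sigma_0$ is TT. The Fourier transform shows that $(\sigma_0)_{nn}=\frac{n-2}{n-1}T_{nn}^2\xi$ does not vanish identically. After scaling and translating, $\sigma_0$ is supported in a small ball about the north pole of $P$, and $(\sigma_0)_{nn}\neq0$ at that pole.

The tensor $\sigma_1=U^{-2}\sigma_0$ is TT for $g_0$. So is the $\iota$-invariant tensor $\sigma=\sigma_1+\iota^*\sigma_1$, whose summands have disjoint supports. Let
\[
\kappa=\sigma(\partial_s,\partial_s)|_P.
\]
Then $\kappa\not\equiv0$. Since $\omega\partial_s$ is a conformal Killing field, $\sigma(\omega\partial_s,\cdot)$ is divergence free. Integrating over $\{s<0\}$ gives $\int_P\kappa=0$.

On $Q$, let $w_1$ solve $-\Delta w_1=|\sigma|^2$ with $w_1\to0$ at infinity. For small $\tau>0$, apply Lemma \ref{lem:conformal} on $Q$ to $\tau\sigma$ and $w=\tau^2w_1$. We obtain admissible data
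\[
(g_\tau,K_\tau)=(\varphi_\tau^{4/(n-2)}g_0,\ \tau\varphi_\tau^{-2}\sigma),
\]
which we lift to $N$. Elliptic estimates give $\varphi_\tau=1+O(\tau^2)$ in $\mathcal C^2$ on compact sets, and $|s||\nabla\varphi_\tau|=O(\tau^2)$ on the ends. A compact trapped set in $Q$ lifts to one in $N$. It therefore suffices to show that $(N,g_\tau,K_\tau)$ is horizon-free for small $\tau$.

Suppose not. Changing the sign of $\sigma$ if necessary, we find non-empty compact sets $Z_\tau$ that are trapped for $(g_\tau,K_\tau)$, along a sequence $\tau\searrow0$. By \eqref{eq:confH} and the barrier principle, they lie in a fixed compact set. By Lemma \ref{lem:limit}, the set $Z_0$ of their subsequential limit points is non-empty, compact, and trapped for $(g_0,0)$. The level sets of $|s|$ are strictly mean convex off $P$, so $Z_0\subset P$. In particular $\max_{Z_\tau}|s|\to0$, and Lemma \ref{lem:thin} (b) gives
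\begin{equation}\label{eq:Z0}
Z_0=P.
\end{equation}

Let $f$ solve $-\Delta_Pf+qf=\kappa$ on $P$, and extend it to $N$ independently of $s$. Since $\int_Pf=0$ and $f\not\equiv0$, there is $\eta>0$ such that the open set $V=\{y\in P:f(y)<-\eta\}$ is not empty. We claim that, for small $\tau$,
\begin{equation}\label{eq:slab}
|s|\leq\tau(f+\eta)\quad\text{on }Z_\tau.
\end{equation}
Let $t=t(\tau)$ be the maximum of $s-\tau f$ on $Z_\tau$, so that $t\to0$. With respect to $g_\tau$, the graph $\{s=t+\tau f\}$ has mean curvature
\[
qt+\tau(-\Delta_Pf+qf)+O(t^2+\tau^2).
\]
Since $K_\tau$ is trace free, its trace over the graph is $-K_\tau(\nu,\nu)=-\tau\kappa+O(t^2+\tau^2)$. The expansion of the graph is therefore $qt+O(t^2+\tau^2)$. If $t>\tau\eta$ and $\tau$ is small, this is positive, contrary to the barrier principle. The same computation applies to $-s-\tau f$, because $s\mapsto-s$ is an isometry of $g_0$ and $\sigma(\nu,\nu)$ is even in $\nu$. This proves \eqref{eq:slab}.

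The right side of \eqref{eq:slab} is negative on $\R\times V$, so $Z_\tau$ misses this open set. Then so does $Z_0$, which contradicts \eqref{eq:Z0}.
\end{proof}

\section{Existence of mean convex scalar flat cusps}\label{sec:cap}

Let $k\geq1$ and $m\geq3$, and define $c>0$ by
\begin{equation}\label{eq:c}
k(k+1)c^2=(m-1)(m-2).
\end{equation}
Thus the product of $\Sp^{m-1}$ with the $(k+1)$-dimensional hyperbolic space of curvature $-c^2$ is scalar flat. The next lemma joins this geometry to that of $\R^k\times\R^m$.

\begin{lemma}\label{lem:cusp}
There are smooth positive functions $a,b$ on $\R$ and a constant $\beta>0$ with the following properties.
\begin{enumerate}
\item[(a)] The metric $d\rho^2+a(\rho)^2g_{\R^k}+b(\rho)^2g_{\Sp^{m-1}}$ is scalar flat.
\item[(b)] For $\rho\leq0$ we have $a=\beta e^{c\rho}$ and $b=1$.
\item[(c)] As $\rho\to\infty$ and for $j=0,1,2$, we have $\partial_\rho^j(a-1)=O(\rho^{-1-j})$ and $\partial_\rho^j(b-\rho)=O(\rho^{-j}\log\rho)$.
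\item[(d)] We have $a'>0$ and $b'\geq0$. For all sufficiently large $\Lambda$, the mean curvature $H_0=ka'/a+(m-1)b'/b$ of the level sets of $\rho$ satisfies $H_0\geq\frac74(\rho+\Lambda)^{-1}$ on $[-2,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta(\rho)=1-\chi(1+\rho)$, and let $b$ solve
\[
b''=\zeta\,\frac{(m-2)(1-b'^2)}{2b},\qquad b=1\ \text{ for }\rho\leq0.
\]
The function $1-b'^2$ satisfies a linear homogeneous equation along the solution, so it stays positive. Thus $0\leq b'<1$, the solution is global, and $b'(1)>0$. For $\rho\geq1$ the quantity $b^{m-2}(1-b'^2)$ is constant. Since $m\geq3$, this gives the asymptotics of $b$ in (c). The metric $g_b=d\rho^2+b^2g_{\Sp^{m-1}}$ has scalar curvature
\[
R_b=(m-1)\Big[(m-2)\frac{1-b'^2}{b^2}-\frac{2b''}b\Big]=(1-\zeta)(m-1)(m-2)\frac{1-b'^2}{b^2}\geq0.
\]
If $g_F$ is a $k$-dimensional metric with scalar curvature $R_F$, then $g_b+a^2g_F$ has scalar curvature
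\begin{equation}\label{eq:warp}
R_b+\frac{R_F}{a^2}-\frac{4k}{k+1}\,\frac{\Delta_{g_b}a^{(k+1)/2}}{a^{(k+1)/2}}.
\end{equation}
Let $v$ be the solution of the linear equation
\[
(b^{m-1}v')'=\tfrac{k+1}{4k}\,b^{m-1}R_b\,v
\]
that equals $e^{(k+1)c\rho/2}$ for $\rho\leq0$. This is consistent by \eqref{eq:c}. Since $R_b\geq0$, both $v$ and $v'$ stay positive. For $\rho\geq1$ the function $b^{m-1}v'$ is constant, so $v$ has a finite limit $v_\infty$. Put $a=(v/v_\infty)^{2/(k+1)}$. Then (a), (b), and (c) hold. Finally, $H_0>0$ everywhere and $\rho H_0\to m-1\geq2$, which gives (d).
\end{proof}

\section{Surgery on horizon-free data}\label{sec:surgery}

\begin{proposition}\label{prop:surgery}
Let $X^n$ be closed and connected, and suppose that $X\setminus\{\mathrm{point}\}$ carries horizon-free admissible data. Let $X'$ be either $X\#\RP^n$ or the result of a surgery on $X$ along a sphere of dimension $k$, where $0\leq k\leq n-3$. Then $X'\setminus\{\mathrm{point}\}$ carries horizon-free admissible data.
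\end{proposition}

\begin{proof}
Let $(M,g,K)$ be the given data and let $S$ be the surgery sphere. For the connected sum with $\RP^n$, let $S$ be a point and put $k=0$. Let $m=n-k\geq3$ and $r=\dist(\cdot,S)$. After an isotopy, $S$ avoids the puncture and the balls that contain the support of $K$. We may also assume that the framing of the surgery is given by the normal exponential map and an orthonormal normal frame. This identifies
\[
T=\{r<r_0\}\quad\text{with}\quad S\times\{x\in\R^m:|x|<r_0\}.
\]
Here $r_0$ is small and fixed, and $\{r\leq2r_0\}$ is disjoint from the balls, so that $K=0$ and $R_g=0$ there.

The construction depends on a parameter $\delta\searrow0$, and we put
\[
\varepsilon=\delta^{13}.
\]
All constants, including those in the $O$-terms, are independent of $\delta$.

\medskip\noindent\emph{Step 1: An approximate solution.}
Let $h$ be the metric induced on $S$ and let $\hat g=h+|dx|^2$. On $\{r\geq\delta^2\}$ put
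\[
g_\delta=g+\chi(r/\delta)(\hat g-g).
\]
The coefficients of $\hat g-g$ are smooth and vanish on $S$. Hence $R_{g_\delta}=O(1/\delta)$ on $\{\delta\leq r\leq2\delta\}$, and $R_{g_\delta}=O(1)$ on $\{\delta^2\leq r\leq\delta\}$. By the Gauss lemma, $g_\delta(\partial_r,\cdot)=dr$. The level sets of $r$ have mean curvature $(m-1)/r+O(1)$. We now continue $g_\delta$ inwards.

\smallskip\noindent\emph{The case $k\geq1$.}
Let $\ell^2g_{\Sp^k}$ be the round metric with the same volume as $h$. By \cite{Moser}, there is a diffeomorphism of the sphere, isotopic to the identity, that pulls $\ell^2g_{\Sp^k}$ back to a metric $h_1$ with the same volume form as $h$. Using it to parametrize $S$ does not change the result of the surgery. Let $h_t$, $t\in[0,1]$, be the linear path from $h$ to $h_1$, conformally rescaled so that its volume form is constant. On $\{\delta^3\leq r\leq\delta^2\}$ put
\[
g_\delta=dr^2+h_{t(r)}+r^2g_{\Sp^{m-1}},\qquad t(r)=1-\chi\Big(\frac{\log r}{\log\delta}-1\Big).
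\]
Because the volume form is constant, the level sets of $r$ have mean curvature exactly $(m-1)/r$, and
\[
R_{g_\delta}=R_{h_{t(r)}}-\tfrac14|\partial_rh_{t(r)}|^2=O\Big(1+\frac1{r^2\log^2\delta}\Big).
\]

Next, take $a,b,\beta,c$ from Section \ref{sec:cap} and define $L$ by $e^{cL}=2c\ell\beta/\varepsilon$. We let the coordinate $r$ run on through negative values. For $-L\varepsilon<r\leq\delta^3$ put
\[
g_\delta=dr^2+a_\delta(r)^2g_{\Sp^k}+b_\delta(r)^2g_{\Sp^{m-1}},
\]
where
\begin{align*}
a_\delta(r)&=\ell\Big[1+\chi(r/\delta^4)\big(a(r/\varepsilon)-1\big)-\beta e^{-2cL}\chi(3+r/\varepsilon)\,e^{-cr/\varepsilon}\Big],\\
b_\delta(r)&=r+\chi(r/\delta^4)\big(\varepsilon b(r/\varepsilon)-r\big).
\end{align*}
For $r\geq2\delta^4$ this is the product metric $h_1+|dx|^2$. For $r\leq-2\varepsilon$ we have
\[
a_\delta=\frac\varepsilon c\sinh\Big(\frac{c(r+L\varepsilon)}\varepsilon\Big),\qquad b_\delta=\varepsilon.
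\]
So the metric closes up smoothly along a sphere $B\cong\Sp^{m-1}$ at $r=-L\varepsilon$, which has codimension $k+1\geq2$. The region $\{r\leq-2\varepsilon\}$ is the product of a hyperbolic ball of curvature $-c^2/\varepsilon^2$ and a sphere of radius $\varepsilon$. It is scalar flat by \eqref{eq:c}, and the level sets of $r$ in it have mean curvature at least $kc/\varepsilon$.

We claim that $R_{g_\delta}=O(1)$ on $\{-2\varepsilon\leq r\leq\delta^3\}$. In view of \eqref{eq:warp} and Lemma \ref{lem:cusp} (a), there are three contributions. The curvature of $\Sp^k$ contributes $k(k-1)/a_\delta^2$, which is bounded. The last term in $a_\delta$ contributes $O(e^{-2cL}\varepsilon^{-2})=O(1)$. By Lemma \ref{lem:cusp} (c), the cut-off on $\{\delta^4\leq r\leq2\delta^4\}$ contributes $O(\varepsilon|\log\varepsilon|\delta^{-12})=o(1)$.

We extend $K$ by zero to a tensor $K_\delta$. Fix $\Lambda\geq3$ as in Lemma \ref{lem:cusp} (d), and put
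\[
A_\delta=\{-2\varepsilon\leq r<r_0\},\qquad\varrho=r+\Lambda\varepsilon.
\]

\smallskip\noindent\emph{The case $k=0$.}
Let $(Y,g_Y,K_Y)$ be the data on $N$ from Proposition \ref{prop:wormhole} if $S$ consists of two points, and the data on $Q$ if $S$ is one point. Match the ends of $Y$ with the points of $S$. On each end, $g_Y=u(z)^{4/(n-2)}g_E$ in a coordinate $z$, and we identify $z=x/\varepsilon$. Replace $\{r\leq\delta^4\}$ by the corresponding compact part of $(Y,\varepsilon^2g_Y,\varepsilon K_Y)$. On $\{\delta^4\leq r\leq\delta^2\}$ put
\[
g_\delta=\Big(1+\chi(r/\delta^4)\big(u(x/\varepsilon)-1\big)\Big)^{4/(n-2)}|dx|^2.
\]
Since $\partial^j(u-1)=O(|z|^{-1-j})$, the scalar curvature there is $O(\varepsilon\delta^{-12})=o(1)$. Let $K_\delta$ equal $\varepsilon K_Y$ on the inserted part and $K$ elsewhere. Fix $\Lambda$ so large that $K_Y=0$ on $\{|z|\geq\Lambda/2\}$ and that $|u-1|+|z||\partial u|$ is small there. Put
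\[
A_\delta=\{\Lambda\varepsilon\leq r<r_0\},\qquad\varrho=r.
\]

\smallskip
In both cases we have replaced $T$ by a region $T_\delta$, and the resulting manifold $M_\delta$ is diffeomorphic to $X'\setminus\{\text{point}\}$. We call $T_\delta\setminus A_\delta$ the \emph{core}. The tensor $K_\delta$ is TT for $g_\delta$, because $g_\delta$ agrees with $g$ or with $\varepsilon^2g_Y$ near its support. This support lies in finitely many disjoint balls and does not meet $A_\delta$.

If $r_0$ and then $\delta$ are small, the following properties can be read off from the construction. For $k\geq1$, the first one uses Lemma \ref{lem:cusp} (d).
\begin{enumerate}
\item[(i)] On $A_\delta$ we have $\frac12\leq|\nabla\varrho|^2\leq2$ and $\Delta\varrho\geq\frac32|\nabla\varrho|^2/\varrho$. The level sets of $\varrho$ have mean curvature at least $1/\varrho$.
\item[(ii)] The error $e_\delta=R_{g_\delta}-|K_\delta|^2$ vanishes outside $A_\delta$. On $A_\delta$ it satisfies $|e_\delta|\leq E(\varrho)$, where
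\[
E(t)=\frac Ct\,\mathbf 1_{(0,3\delta]}(t)+\frac C{t^2\log^2\delta}\,\mathbf 1_{[\delta^3,2\delta^2]}(t).
\]
\item[(iii)] Each $p\in A_\delta$ is the center of a coordinate ball of fixed radius on which $\varrho(p)^{-2}g_\delta$ is uniformly equivalent to $g_E$ and uniformly bounded in $\mathcal C^1$. The same holds for $\varepsilon^{-2}g_\delta$ at the points of the core.
\end{enumerate}

\medskip\noindent\emph{Step 2: Correction to vacuum data.}
Let $t_0$ and $t_1$ be the values of $\varrho$ on the inner and outer boundary of $A_\delta$. For $t\geq t_0$ define
\[
W(t)=\int_t^\infty2\lambda^{-3/2}\int_{t_0}^\lambda\mu^{3/2}E(\mu)\,d\mu\,d\lambda.
\]
Then $W'\leq0$, $W'(t_0)=0$, and $W''+\frac3{2t}W'=-2E$ almost everywhere. By (i) and (ii),
\[
-\Delta W(\varrho)\geq2E(\varrho)|\nabla\varrho|^2\geq|e_\delta|\quad\text{on }A_\delta.
\]
Extend $W(\varrho)$ to the core by the constant $W(t_0)$. This extension is $\mathcal C^{1,1}$. Moreover,
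\[
W(t_0)=4\int_{t_0}^\infty\mu E(\mu)\,d\mu=O\Big(\delta+\frac1{|\log\delta|}\Big),
\]
and $W'(t_1)\to0$ as well.

Let $\Gamma$ be the $g$-harmonic function on $M\setminus T$ that equals $1$ on $\partial T$ and tends to $0$ at infinity. By the Hopf lemma, $\partial_r\Gamma\leq-c_0<0$ on $\partial T$. Put $\alpha=|W'(t_1)|/c_0$ and
\[
w=\begin{cases}W(\varrho)-W(t_1)+\alpha&\text{on }T_\delta,\\ \alpha\Gamma&\text{on }M\setminus T.\end{cases}
\]
This function is Lipschitz, and $\partial_rw$ does not jump upwards across $\partial T$. Hence $-\Delta w\geq|e_\delta|$ weakly on $M_\delta$. Also $w\geq0$ and $\sup w\to0$. Lemma \ref{lem:conformal} now gives admissible data
\[
(\tilde g_\delta,\tilde K_\delta)=(\varphi_\delta^{4/(n-2)}g_\delta,\ \varphi_\delta^{-2}K_\delta)
\]
on $M_\delta$, with $\varphi_\delta\to1$ uniformly.

By (ii), $\sup\varrho^2|e_\delta|\to0$. Apply the interior gradient estimate to \eqref{eq:lich} on the balls in (iii). It shows that $\varrho|\nabla\varphi_\delta|\to0$ uniformly on $A_\delta$, and that $\varepsilon|\nabla\varphi_\delta|\to0$ uniformly on the core. In the same way, $\varphi_\delta\to1$ in $\mathcal C^1$ on compact subsets of $M\setminus S$, and $|x||\nabla\varphi_\delta|\to0$ uniformly on the end. Together with \eqref{eq:confH}, this gives the following for small $\delta$.
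\begin{enumerate}
\item[(iv)] On compact subsets of $M\setminus S$, the data $(\tilde g_\delta,\tilde K_\delta)$ converge to $(g,K)$ in $\mathcal C^1\times\mathcal C^0$. Outside a fixed compact subset of $M$, the coordinate spheres are strictly mean convex and $\tilde K_\delta=0$.
\item[(v)] On $A_\delta$, the level sets of $r$ are strictly mean convex for $\tilde g_\delta$, and $\tilde K_\delta=0$. If $k\geq1$, this holds on all of $T_\delta\setminus B$.
\item[(vi)] If $k=0$, then $(\varepsilon^{-2}\tilde g_\delta,\varepsilon^{-1}\tilde K_\delta)$ converges to $(g_Y,K_Y)$ in $\mathcal C^1\times\mathcal C^0$ on compact subsets of $Y$.
\end{enumerate}

\medskip\noindent\emph{Step 3: The new data are horizon-free.}
Suppose that, along a sequence $\delta\searrow0$, there are non-empty compact sets $Z_\delta$ that are trapped for $(\tilde g_\delta,\tilde K_\delta)$. The argument for $-\tilde K_\delta$ is identical. By (iv) and the barrier principle, the sets $Z_\delta$ avoid a fixed neighborhood of infinity.

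Let $Z\subset M\setminus S$ be the set of their subsequential limit points. By Lemma \ref{lem:limit}, $Z$ is trapped for $(g,K)$ in $M\setminus S$. Since $S$ has codimension at least three, Lemma \ref{lem:removable} shows that the compact set $\bar Z$ is trapped in $M$. But $(M,g,K)$ is horizon-free, so $Z=\emptyset$. It follows that $Z_\delta\subset T_\delta$ for small $\delta$.

If $k\geq1$, then (v) and the barrier principle, applied at a maximum of $r$ on $Z_\delta$, give $Z_\delta\subset B$. This contradicts Lemma \ref{lem:thin} (a).

If $k=0$, the same reasoning confines $Z_\delta$ to the closure of the core. After rescaling, this is a fixed compact subset of $Y$. By (vi) and Lemma \ref{lem:limit}, $Y$ then contains a non-empty compact set that is trapped for $(g_Y,K_Y)$. This contradicts Proposition \ref{prop:wormhole}.
\end{proof}

\section{Initial data with prescribed fundamental group}

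\begin{proof}[Proof of Theorem \ref{thm:surgery}]
Euclidean space with $K=0$ is admissible. It is horizon-free, because \eqref{eq:trapped} fails for $\psi=|x|^2$ at every point. By Proposition \ref{prop:surgery} and induction, $M=X\setminus\{\text{point}\}$ carries horizon-free admissible data. By Lemma \ref{lem:domain}, no non-empty compact domain satisfies \eqref{eq:domain}.

Now suppose that $H^1(X;\mathbb Z)=0$, and let $\Sigma\subset M$ be a connected MOTS. If $\Sigma$ did not separate $M$, then intersection with $\Sigma$ would define a surjection $\pi_1(X)\to\mathbb Z$. So $\Sigma$ separates. Since $M$ has one end, $\Sigma$ bounds a compact domain $U$. If the expansion of $\Sigma$ vanishes for the normal pointing out of $U$, then the first alternative in \eqref{eq:domain} holds. If it vanishes for the opposite normal, then the second one holds. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
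Choose a presentation of $G$ with $j$ generators. Orientable surgeries on $j$ copies of $\Sp^0$ turn $\Sp^n$ into the connected sum of $j$ copies of $\Sp^1\times\Sp^{n-1}$, whose fundamental group is free of rank $j$. Represent the relators by disjoint embedded circles. Their normal bundles are trivial, and they have codimension $n-1\geq3$. Surgery on them yields a closed manifold $X$ with $\pi_1(X)\cong G$, and removing a point does not change this group. Now apply Theorem \ref{thm:surgery}, noting that $H^1(X;\mathbb Z)=\operatorname{Hom}(G,\mathbb Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:immersed}]
Suppose that $G$ has no non-trivial finite quotient. Then $G$ does not surject onto $\mathbb Z$, so the data of Theorem \ref{thm:groups} contain no MOTS. Moreover, $G$ has no proper subgroup of finite index, so every finite cover of $M$ is a disjoint union of copies of $M$. Hence there is no immersed MOTS.

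For the second assertion we recall the existence theorem of \cite{AM,Plateau}, as stated in \cite[Theorem 4.2]{EGP}. Let $3\leq n\leq7$, and let $\Omega$ be a compact connected domain whose boundary is the disjoint union of two non-empty closed hypersurfaces. Suppose that the expansion is negative on the first for the normal pointing into $\Omega$, and positive on the second for the normal pointing out of $\Omega$. Then $\Omega$ contains a MOTS.

If $G$ has a non-trivial finite quotient, then $M$ has a connected finite cover of degree at least two. The ends of $M$ are simply connected, so this cover has at least two ends. Truncate it along large coordinate spheres. The existence theorem applies, with one of these spheres as the first hypersurface and the others as the second.
\end{proof}

\begin{remark}
The absence of horizons in these examples is stable. Suppose that $(g_j,K_j)$ are data on $M$ for which
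\[
|g_j-g|+(1+|x|)\big(|\nabla(g_j-g)|+|K_j-K|\big)\to0
\]
uniformly, where $|x|$ is extended continuously from the end to $M$. Then the coordinate spheres outside a fixed compact set are barriers for all large $j$. Lemma \ref{lem:limit} shows that $(M,g_j,K_j)$ is horizon-free for large $j$.
\end{remark}

\appendix

\section{A remark on \cite{White}}\label{sec:app}

Definition \ref{def:trapped} is a version of the $(m,h)$-sets of \cite{White} in which the mean curvature bound depends on the normal. Lemmas \ref{lem:limit} and \ref{lem:thin} adapt the closure and constancy arguments of that paper. Lemma \ref{lem:removable} uses the classical method of polar functions, cf. \cite{HL}. We give complete proofs.

When verifying \eqref{eq:trapped} we may assume that the local maximum is strict. Indeed, subtracting the fourth power of the coordinate distance to $x$ does not change the first two derivatives of $\psi$ at $x$.

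\begin{lemma}\label{lem:domain}
A compact domain $U$ with $\mathcal C^2$-boundary and $H+\tr_{\partial U}K\leq0$ is trapped for $(g,K)$.
\end{lemma}

\begin{proof}
At an interior maximum, $\nabla\psi=0$ and $\D^2\psi\leq0$, so any $\nu$ will do. At a boundary maximum, let $\nu$ be the outward normal. Then $\nabla\psi=|\nabla\psi|\nu$ and
\[
0\geq\Delta_{\partial U}\psi=\tr_{\nu^\perp}\D^2\psi-|\nabla\psi|H\geq\tr_{\nu^\perp}\D^2\psi+|\nabla\psi|\tr_{\nu^\perp}K.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\Omega_j\subset\Omega$ be open sets such that each compact subset of $\Omega$ lies in $\Omega_j$ for large $j$. Suppose that $Z_j$ is trapped for $(g_j,K_j)$ in $\Omega_j$, and that $(g_j,K_j)\to(g,K)$ locally in $\mathcal C^1\times\mathcal C^0$. Then the set $Z\subset\Omega$ of all subsequential limits of points $z_j\in Z_j$ is trapped for $(g,K)$ in $\Omega$.
\end{lemma}

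\begin{proof}
The set $Z$ is relatively closed. Let $\psi$ have a strict maximum at $x$ on $Z\cap\bar V$, where $\bar V$ is a small closed ball about $x$. Pass to a subsequence along which there are $z_j\in Z_j$ with $z_j\to x$. Let $x_j$ maximize $\psi$ on $Z_j\cap\bar V$. Every limit point of $x_j$ lies in $Z\cap\bar V$, and $\psi$ is at least $\psi(x)$ there. Hence $x_j\to x$. For large $j$, condition \eqref{eq:trapped} holds at $x_j$ with some $\nu_j$. A subsequential limit of $\nu_j$ satisfies \eqref{eq:trapped} at $x$.
\end{proof}

\begin{lemma}\label{lem:removable}
Let $S\subset M$ be a closed submanifold of codimension $m\geq3$. If $Z$ is trapped in $M\setminus S$, then its closure $\bar Z$ is trapped in $M$.
\end{lemma}

\begin{proof}
Let $r=\dist(\cdot,S)$. For small $r$ put $\lambda=\log(1/r)$ and $\gamma=-\sqrt\lambda$. Then
\[
\gamma'=\frac1{2r\sqrt\lambda}>0,\qquad\gamma''=-\frac{\gamma'}r+\frac{\gamma'}{2r\lambda}.
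\]
Up to an error $O(\gamma')$, the Hessian of $\gamma(r)$ has the eigenvalue $\gamma''$ once and the eigenvalue $\gamma'/r$ with multiplicity $m-1$, and its other eigenvalues vanish. Therefore, near $S$ and for every unit vector $\nu$,
\begin{equation}\label{eq:polar}
\tr_{\nu^\perp}\D^2\gamma\geq\gamma''+(m-2)\frac{\gamma'}r-C\gamma'\geq\frac{\gamma'}{4r\lambda}.
\end{equation}

Let $\psi$ have a strict maximum on $\bar Z\cap\bar V$ at $x\in S\cap\bar Z$, where $\bar V$ is a small closed ball about $x$. For $t>0$, the function $\psi+t\gamma$ tends to $-\infty$ at $S$. So it attains its maximum on $Z\cap\bar V$, at a point $x_t$. For every $z\in Z\cap\bar V$ we have $\psi(x_t)\geq\psi(z)+t\gamma(z)$. Since $x\in\bar Z$, it follows that $x_t\to x$ as $t\searrow0$.

Thus \eqref{eq:trapped} holds for $\psi+t\gamma$ at $x_t$, with some $\nu_t$. With \eqref{eq:polar}, this gives
\[
\frac{t\gamma'}{4r\lambda}\leq C(1+t\gamma')\quad\text{at }x_t.
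\]
Since $r\lambda\to0$, we conclude that $t\gamma'(x_t)\to0$. Hence $\nabla(\psi+t\gamma)(x_t)\to\nabla\psi(x)$. Discard the non-negative term $t\tr_{\nu_t^\perp}\D^2\gamma$ and pass to a subsequential limit of $\nu_t$. This gives \eqref{eq:trapped} for $\psi$ at $x$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $Z$ be a non-empty compact trapped set.
\begin{enumerate}
\item[(a)] $Z$ is not contained in a closed submanifold $B$ of codimension at least two.
\item[(b)] If $Z$ is contained in a closed connected hypersurface $P$, then $Z=P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $Z\subset B$, then $\psi=\dist(\cdot,B)^2$ is constant on $Z$. Along $B$ its gradient vanishes, and its Hessian is non-negative and has rank at least two. So its trace over every hyperplane is positive, contrary to \eqref{eq:trapped}.

(b) If $Z\neq P$, there is a small geodesic ball of $P$ whose interior misses $Z$ and whose boundary contains a point $x\in Z$. Let $d$ be the distance in $P$ from its center, extended smoothly to a neighborhood of $x$ in $M$ with vanishing normal derivative along $P$. For every $j>0$, the restriction of $\psi=-d+j\dist(\cdot,P)^2$ to $Z$ has a local maximum at $x$. There $\nabla\psi=-\nabla d$ is a unit vector tangent to $P$, so $\nu^\perp$ contains the normal of $P$. The left side of the inequality in \eqref{eq:trapped} is then $2j+O(1)$, which is positive for large $j$.
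\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH} B. Ammann, M. Dahl, and E. Humbert, \emph{Smooth Yamabe invariant and surgery}, J. Differential Geom. \textbf{94} (2013), 1--58.

\bibitem{ADGP} L. Andersson, M. Dahl, G. J. Galloway, and D. Pollack, \emph{On the geometry and topology of initial data sets with horizons}, Asian J. Math. \textbf{22} (2018), arXiv:1508.01896.

\bibitem{AM} L. Andersson and J. Metzger, \emph{The area of horizons and the trapped region}, Comm. Math. Phys. \textbf{290} (2009), 941--972.

\bibitem{BH} D. Brill and G. T. Horowitz, \emph{Negative energy in string theory}, Phys. Lett. B \textbf{262} (1991), 437--443.

\bibitem{CeS} I. P. Costa e Silva, \emph{On the Gannon--Lee singularity theorem in higher dimensions}, Classical Quantum Gravity \textbf{27} (2010), 155016.

\bibitem{Delay} E. Delay, \emph{Smooth compactly supported solutions of some underdetermined elliptic PDE, with gluing applications}, Comm. Partial Differential Equations \textbf{37} (2012), 1689--1716.

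\bibitem{Plateau} M. Eichmair, \emph{The Plateau problem for marginally outer trapped surfaces}, J. Differential Geom. \textbf{83} (2009), 551--583.

\bibitem{EGP} M. Eichmair, G. J. Galloway, and D. Pollack, \emph{Topological censorship from the initial data point of view}, J. Differential Geom. \textbf{95} (2013), 389--405.

\bibitem{FSW} J. L. Friedman, K. Schleich, and D. M. Witt, \emph{Topological censorship}, Phys. Rev. Lett. \textbf{71} (1993), 1486--1489.

\bibitem{Galloway} G. J. Galloway, \emph{On the topology of the domain of outer communication}, Classical Quantum Gravity \textbf{12} (1995), L99--L101.

\bibitem{Gannon} D. Gannon, \emph{Singularities in nonsimply connected space-times}, J. Math. Phys. \textbf{16} (1975), 2364--2367.

\bibitem{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980), 423--434.

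\bibitem{HL} F. R. Harvey and H. B. Lawson, \emph{Removable singularities for nonlinear subequations}, Indiana Univ. Math. J. \textbf{63} (2014), 1525--1552.

\bibitem{Higman} G. Higman, \emph{A finitely generated infinite simple group}, J. London Math. Soc. \textbf{26} (1951), 61--64.

\bibitem{IMP0} J. Isenberg, R. Mazzeo, and D. Pollack, \emph{Gluing and wormholes for the Einstein constraint equations}, Comm. Math. Phys. \textbf{231} (2002), 529--568.

\bibitem{IMP} J. Isenberg, R. Mazzeo, and D. Pollack, \emph{On the topology of vacuum spacetimes}, Ann. Henri Poincar\'e \textbf{4} (2003), 369--383.

\bibitem{Lee} C. W. Lee, \emph{A restriction on the topology of Cauchy surfaces in general relativity}, Comm. Math. Phys. \textbf{51} (1976), 157--162.

\bibitem{Mazzieri} L. Mazzieri, \emph{Generalized gluing for Einstein constraint equations}, Calc. Var. Partial Differential Equations \textbf{34} (2009), 453--473.

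\bibitem{MSY} W. Meeks, L. Simon, and S.-T. Yau, \emph{Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature}, Ann. of Math. \textbf{116} (1982), 621--659.

\bibitem{Moser} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. \textbf{28} (1979), 159--183.

\bibitem{White} B. White, \emph{Controlling area blow-up in minimal or bounded mean curvature varieties}, J. Differential Geom. \textbf{102} (2016), 501--535.

\end{thebibliography}

\end{document}
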